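\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}{\mathrm{c.c.}}

\begin{document}

\begin{frontmatter}

\title{Envelopes of internal gravity waves in the Stenflo model: Existence of rogue waves, breathers and dark solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with error bounds, how small-amplitude packets of internal gravity waves (IGWs) evolve under the Stenflo equations. When the carrier wavelength is fixed relative to the scale height, we prove that the cubic self-action vanishes, so the nonlinear Schr\"odinger (NLS) equations proposed earlier for this regime do not hold. Self-action appears for vertical modulations whose length is at most of the order of the scale height. It is governed by a nonlocal NLS equation, which becomes the cubic one for thin packets. We prove that every smooth periodic solution of this equation is followed by exact solutions of the Stenflo equations on any prescribed interval of slow time, despite the triadic instability of the carrier. No nonresonance condition is assumed, and the Boussinesq equations are included. As a consequence, the full equations have solutions that reproduce the Peregrine soliton, the Akhmediev and Kuznetsov--Ma breathers, cnoidal waves and black solitons.
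\end{abstract}

\begin{keyword}
internal gravity waves \sep Stenflo equations \sep NLS approximation \sep rogue waves \sep dark soliton
\end{keyword}
\end{frontmatter}

\section{Introduction}

Internal gravity waves (IGWs) carry energy and momentum from the lower to the upper atmosphere, where their amplitudes become large enough for nonlinearity to matter \cite{Hines,Fritts}. A widely used reduced model of this dynamics is due to Stenflo \cite{Stenflo87,Stenflo09}.

The possibility of atmospheric rogue waves was raised in \cite{Marklund}. Lashkin and Cheremnykh \cite{LC23} applied a formal multiscale expansion to the Stenflo equations. They obtained cubic nonlinear Schr\"odinger (NLS) equations for horizontal and vertical modulations, and proposed the breathers and dark solitons of these equations as models of atmospheric structures. Their two-dimensional envelope system was later used to predict wave collapse \cite{LC24}.

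For a Boussinesq fluid, that is, for infinite scale height, the formal theory is older. The flow induced by a packet was calculated by Bretherton \cite{Bretherton}. For vertical modulations its Doppler shift leads to a cubic NLS equation \cite{Suth01,Suth06}. Tabaei and Akylas \cite{Tabaei} showed that this strong coupling is specific to nearly flat packets.

A formal derivation does not show that the original equations have solutions of the predicted form. For water waves this has been proved \cite{Totz}, also for the Peregrine soliton \cite{Su}; see \cite{ST25,ST26} for breathers in other dispersive systems. IGWs present an additional obstacle, the triadic resonant instability \cite{Dauxois}, recently established rigorously in \cite{BMP,BFM}. A carrier of amplitude $\ep$ amplifies perturbations at a rate of order $\ep$, and hence by a factor $\exp(CT/\ep)$ over the NLS time $T/\ep^2$. Unstable resonances can invalidate the NLS approximation \cite{Schneider05,SSZ}. The known remedy is to take analytic data, in which the unstable modes are exponentially small \cite{DHSZ}. It gives validity only for sufficiently small $T$, which need not cover the rise and decay of a rogue wave. We know of no proof of an NLS approximation for IGWs in an unbounded stratified fluid.

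In this paper we first show that the cubic coefficient is zero in the regime considered in \cite{LC23,LC24} (Theorem~\ref{th1}). We then identify a regime with nonzero self-action and derive its envelope equation, which is nonlocal. Our main result (Theorem~\ref{th2}) justifies this equation for arbitrary $T$. The proof uses regularity of the envelope in time. Order-one frequencies correspond to slow frequencies of order $\ep^{-2}$, whereas order-one wave numbers correspond only to slow wave numbers of order $\ep^{-1}$. This margin lets us construct approximate solutions whose residual is smaller than $\exp(-C/\ep)$ for any chosen $C$.

Section~\ref{S2} introduces the model, and Section~\ref{S3} treats a fixed carrier wavelength. The nonlocal NLS equation is derived in Section~\ref{S4} and justified in Section~\ref{S5}. Sections~\ref{S6} and \ref{S7} deal with the focusing and defocusing cases, and Section~\ref{S8} concludes.

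\section{Model equations}\label{S2}

Let $\psi$ be the stream function, $\chi$ the normalized density perturbation, $H$ the scale height and $\omega_g$ the buoyancy frequency. For a carrier with wave vector $(k_x,k_z)$, $k_x>0$, we measure lengths in $1/k_x$, time in $1/\omega_g$, $\psi$ in $\omega_g/k_x^2$ and $\chi$ in $\omega_g^2/k_x$. The Stenflo equations then read
\begin{equation}\label{St}
q_t+\{\psi,q\}+\chi_x=0,\qquad \chi_t+\{\psi,\chi\}-\psi_x=0,\qquad q=-\Lambda^2\psi,
\end{equation}
where $\{f,g\}=f_xg_z-f_zg_x$ and
\[
\Lambda=(a^2-\Delta)^{1/2},\qquad a=\frac{1}{2k_xH}.
\]
The value $a=0$ gives the inviscid Boussinesq equations. The carrier wave vector becomes $\mathbf k=(1,m)$ with $m=k_z/k_x$. Its frequency $\omega$, vertical group velocity $c$ and phase $\theta$ are given by
\[
K=(1+m^2+a^2)^{1/2},\qquad \omega=\frac1K,\qquad c=-\frac{m}{K^3},\qquad \theta=x+mz-\omega t .
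\]
The linear part of Eqs.~(\ref{St}) is diagonal in the variables $W^\pm=(\Lambda\psi\mp\chi)/2$:
\begin{equation}\label{diag}
W^\pm_t\pm\Lambda^{-1}W^\pm_x=\tfrac12\left(\Lambda^{-1}\{\psi,q\}\pm\{\psi,\chi\}\right).
\end{equation}
Throughout, $\ep$ is the small amplitude, $\tau=\ep^2t$ is the slow time, $C$ denotes constants independent of $\ep$, and $\langle y\rangle=1+|y|$.

\section{Envelope dynamics at a fixed carrier wavelength}\label{S3}

In a slowly modulated wave, $q=-K^2\psi$ and $\chi=-K\psi$ to leading order, and the bracket of proportional functions vanishes. The next theorem shows that this cancellation removes the cubic term altogether. We write $\mathbf v_g$ for the group velocity and $\omega_{rs}$ for the Hessian of $p_x/\Lambda(\mathbf p)$ at $\mathbf p=\mathbf k$.

\begin{theorem}\label{th1}
Fix $a>0$ and $m$, and let $\Psi_0(\mathbf X)$ be analytic and doubly periodic. There is $T_0>0$ such that, for small $\ep$, Eqs.~(\ref{St}) with the data
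$\psi=\ep\Psi_0(\ep\mathbf x)\e^{i\mathbf k\cdot\mathbf x}+\cc$, $\chi=-\Lambda\psi$
have a solution for $|t|\le T_0/\ep^2$, and
\[
\psi=\ep\Psi\big(\ep(\mathbf x-\mathbf v_gt),\tau\big)\e^{i\theta}+\cc+O(\ep^2)
\]
uniformly. Here $\Psi$ solves the linear problem
\begin{equation}\label{lin}
i\Psi_\tau+\tfrac12\sum_{r,s}\omega_{rs}\Psi_{X_rX_s}=0,\qquad \Psi|_{\tau=0}=\Psi_0 .
\end{equation}
\end{theorem}

\begin{proof}
Expand $U=(W^+,W^-)/\ep$ in plane waves with wave vectors $\mathbf p=j\mathbf k+\ep\boldsymbol\kappa$, where $j\in\mathbb Z$ and $\boldsymbol\kappa$ belongs to the dual lattice of $\Psi_0$. Label them by $n=(j,\boldsymbol\kappa)$. In the time $\tau$, the right-hand side of Eq.~(\ref{diag}) becomes a symmetric bilinear form $\mathcal B(U,U)$.

Put $\Lambda_i=\Lambda(\mathbf p_i)\ge a$. The symmetrized coefficient of $\psi_{n_1}\psi_{n_2}$ in $\{\psi,q\}$ is $\frac12(\mathbf p_1\times\mathbf p_2)(\Lambda_2^2-\Lambda_1^2)$, and $|\Lambda_2-\Lambda_1|\le\Lambda(\mathbf p_1+\mathbf p_2)$. The coefficients of $\mathcal B$ are therefore bounded by
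\[
C\ep^{-1}|\mathbf p_1\times\mathbf p_2|\le C\langle n_1\rangle\langle n_2\rangle .
\]
In the norms $\|U\|_s=\sum_n\langle n\rangle^s\e^{\rho\langle n\rangle}|U_n|$ this gives
\[
\|\mathcal B(U,V)\|_1\le C\left(\|U\|_2\|V\|_1+\|U\|_1\|V\|_2\right).
\]

Let $U_L$ solve the linearized equations with the same data. Its norms are bounded uniformly in $\ep$ and $\tau$ for $\rho\le\rho_0$, with some $\rho_0>0$. It has only the harmonics $j=\pm1$ and satisfies $\chi=-\Lambda\psi$. Both symmetrized brackets then contain the factor $\Lambda_2-\Lambda_1$, whose modulus is at most $\ep(|\boldsymbol\kappa_1|+|\boldsymbol\kappa_2|)$. Hence $\|\mathcal B(U_L,U_L)\|_1\le C\ep$.

Set $V=U-U_L$ and $\rho=\rho_0-\Gamma\tau$ for $\tau\ge0$; negative times are treated in the same way. The linear flow preserves each $|V_n|$, so
\begin{equation}\label{CK}
\frac{d}{d\tau}\|V\|_1+\Gamma\|V\|_2\le C(1+\|V\|_1)\|V\|_2+C\ep .
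\end{equation}
With $\Gamma=2C$ we obtain $\|V\|_1\le C\ep\tau$ up to $T_0=\rho_0/(2\Gamma)$. The same bound holds for Galerkin truncations of the equation for $V$, which gives existence by compactness. Taylor expansion of the dispersion relation in $U_L$ yields Eq.~(\ref{lin}).
\end{proof}

Theorem~\ref{th1} covers horizontal, vertical and two-dimensional modulations. It is incompatible with the nonzero cubic terms in Eqs.~(30) and (36) of \cite{LC23}. The discrepancy comes from the mean-flow equation, Eq.~(24) of \cite{LC23}, on which \cite{LC24} also relies. That equation has a forcing proportional to first derivatives of $|\Psi|^2$, which would create a mean stream function of order $\ep$. The theorem shows that none is created.

Adding such a mean flow to the initial data does not restore the forcing. For general analytic data, Eq.~(\ref{CK}) holds with $C$ in place of $C\ep$. On times of order $1/\ep$, the mean flow therefore evolves to leading order as a free linear long wave, independently of the packet.

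\section{Derivation of the nonlocal NLS equation}\label{S4}

The constants in Theorem~\ref{th1} deteriorate as $a\to0$. We now consider vertical modulations with
\begin{equation}\label{regime}
a=\alpha\ep+O(\ep^2),\qquad \alpha\ge0 .
\end{equation}
Thus $\alpha$ is the limiting ratio of the envelope length $1/(\ep k_x)$ to $2H$. For any given $H$, this regime is reached by sufficiently short carriers.

Put $Z=\ep(z-ct)$ and $(\psi,q,\chi)=\ep(\phi,h,b)(\theta,Z,\tau)$, with period $2\pi$ in $\theta$ and $L$ in $Z$. Equations (\ref{St}) become $E_1=E_2=0$, where
\begin{gather}
E_1=\mathcal Dh+\ep^{-2}b_\theta+[\phi,h],\qquad E_2=\mathcal Db-\ep^{-2}\phi_\theta+[\phi,b],\label{E}\\
\mathcal D=\partial_\tau-\ep^{-1}c\,\partial_Z-\ep^{-2}\omega\,\partial_\theta,\qquad [f,g]=f_\theta g_Z-f_Zg_\theta .\nonumber
\end{gather}
A bar denotes the average over $\theta$, and $\tilde f=f-\bar f$. As unknowns we take $Y=(w,v)$, with wave part and mean part
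\[
w^\pm=\tfrac12(\Lambda\tilde\phi\mp\tilde b),\qquad v=(u,\beta)=(\bar\phi_Z,\ \bar b/\ep).
\]
The functions $u$ and $\bar\phi$ have zero average over $Z$, so $Y$ determines $\phi$, $h$ and $b$.

For the mode $\e^{ij\theta+i\ell Z}$ we write $\xi=\ep\ell$. Its frequency in the moving frame is
\begin{equation}\label{D}
D^\pm(j,\xi)=\pm\frac{j}{\sqrt{j^2+(jm+\xi)^2+a^2}}-j\omega-c\xi ,
\end{equation}
and for $j=0$ we set $D=-c\xi$. Let $\mathcal K_\alpha$ be the operator with symbol $\ell^2/(\ell^2+\alpha^2)$ for $\ell\ne0$ and symbol $0$ for $\ell=0$. With $\mathcal K=\mathcal K_{a/\ep}$ we have $\bar h=\ep^2\partial_Z\mathcal K^{-1}u$. Define
\begin{equation}\label{S}
S_w=(\partial_\tau+i\ep^{-2}D)w-B(Y),\qquad S_v=(S_u,S_\beta)=\mathcal D\big(v-G(Y)\big)-N(Y),
\end{equation}
where the quadratic forms $B$, $G$ and the cubic form $N$ are
\begin{align*}
B^\pm&=\tfrac12\Big(\Lambda^{-1}\widetilde{[\phi,h]}\pm\widetilde{[\phi,b]}\Big),\\
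G&=-\Big(\mathcal K\,\overline{\tilde h\tilde b},\ \ \tfrac12\ep\,\partial_Z\overline{\tilde b^2}\Big),\\
N&=-\Big(\mathcal K\,\overline{\tilde b[\phi,h]+\tilde h[\phi,b]},\ \ \ep\,\partial_Z\overline{\tilde b[\phi,b]}\Big).
\end{align*}
For arbitrary smooth $Y$ we have the identities
\begin{equation}\label{ident}
\begin{gathered}
S_w^\pm=-\tfrac12\big(\Lambda^{-1}\tilde E_1\pm\tilde E_2\big),\\
\bar E_1=\ep^2\partial_Z\Big(\mathcal K^{-1}S_u-\overline{\tilde b\tilde E_1+\tilde h\tilde E_2}\Big),\qquad
\bar E_2=\ep S_\beta-\ep^2\partial_Z\overline{\tilde b\tilde E_2}.
\end{gathered}
\end{equation}
The first is the diagonalization (\ref{diag}). To obtain the other two, average Eqs.~(\ref{E}):
\[
\bar E_1=\mathcal D\bar h+\partial_Z\overline{\phi_\theta h},\qquad \bar E_2=\mathcal D\bar b+\partial_Z\overline{\phi_\theta b}.
\]
Then eliminate the fluxes by means of
\begin{align*}
\overline{\tilde b\tilde E_1+\tilde h\tilde E_2}&=\mathcal D\,\overline{\tilde h\tilde b}-\ep^{-2}\,\overline{\phi_\theta h}+\overline{\tilde b[\phi,h]+\tilde h[\phi,b]},\\
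\overline{\tilde b\tilde E_2}&=\tfrac12\mathcal D\,\overline{\tilde b^2}-\ep^{-2}\,\overline{\phi_\theta b}+\overline{\tilde b[\phi,b]}.
\end{align*}
This step is a form of the classical relation between mean flow and pseudomomentum \cite{AM}. By Eqs.~(\ref{ident}), the Stenflo equations are equivalent to $S=(S_w,S_v)=0$.

As the leading approximation $Y_0=(w_0,v_0)$ we take
\begin{equation}\label{Y0}
w_0^+=K\Psi(Z,\tau)\e^{i\theta}+\cc,\qquad w_0^-=0,\qquad v_0=G(Y_0),
\end{equation}
which is explicit because $G$ involves only $w$. Up to $O(\ep)$ we have $\tilde\phi=\Psi\e^{i\theta}+\cc$, $\tilde h=-K^2\tilde\phi$, $\tilde b=-K\tilde\phi$ and $\bar h=\bar b=0$, and so
\[
u=-2K^3\mathcal K_\alpha|\Psi|^2+O(\ep).
\]
Brackets of two wave fields are $O(\ep)$. Hence $B^+=u\,\partial_\theta w_0^+ +O(\ep)$ and $B^-=O(\ep)$. In $N$, products of three first harmonics average to zero, and the terms containing $u$ are $\theta$-derivatives. Hence $S_v=O(\ep)$. Finally, $D^+(1,\xi)=P\xi^2+O(|\xi|^3+a^2\xi^2)$ with $P$ given below. It follows that $S(Y_0)=O(\ep)$ provided
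\begin{gather}
i\Psi_\tau+P\Psi_{ZZ}+Q\,\Psi\,\mathcal K_\alpha|\Psi|^2=0,\label{NLS}\\
P=\frac{2m^2-1}{2(1+m^2)^{5/2}},\qquad Q=-2(1+m^2)^{3/2}.\label{PQ}
\end{gather}
The operator $\mathcal K_\alpha=\partial_Z^2(\partial_Z^2-\alpha^2)^{-1}$ screens the induced flow on scales longer than $2H$. Its symbol tends to zero as $\alpha\to\infty$, in agreement with Theorem~\ref{th1}.

\section{Justification on arbitrary time intervals}\label{S5}

Fix $T>0$. It is convenient to make $\tau$ periodic with period $2T+8$, and we denote the dual variable by $\Omega$. For $i=0,1,2$, let $\zeta_i(\tau)$ be a cutoff of Gevrey class $4/3$ that equals one for $|\tau|\le T+i$ and zero for $|\tau|\ge T+i+1$. Products with $\zeta_i$ are extended periodically. The Fourier coefficients of $\zeta_i$ times an analytic function decay like $\exp(-|\Omega|^{3/4}/C)$.

We call a doubly periodic function $\Psi(Z,\tau)$ \emph{admissible} if it solves Eq.~(\ref{NLS}) for $|\tau|\le T+1$ and, for some $\sigma>0$,
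\begin{equation}\label{adm}
\sum_{\ell,\Omega}\e^{2\sigma(|\ell|+|\Omega|^{2/3})}|\Psi_{\ell,\Omega}|<\infty .
\end{equation}
Any $Z$-periodic solution that is analytic in $(Z,\tau)$ becomes admissible after multiplication by $\zeta_1$. Smooth solutions are treated in Section~\ref{smooth}.

\begin{theorem}\label{th2}
Let $m\in\mathbb R$, $\alpha\ge0$ and $T>0$ be arbitrary, let $a\ge0$ satisfy Eq.~(\ref{regime}), and let $\Psi$ be admissible. For all sufficiently small $\ep$, Eqs.~(\ref{St}) have a smooth solution for $|t|\le T/\ep^2$ such that, uniformly in $x$, $z$ and $t$,
\begin{equation}\label{main}
\psi=\ep\big(\Psi\e^{i\theta}+\cc+\Theta\big)+O(\ep^2),\qquad
\chi=-\ep K\big(\Psi\e^{i\theta}+\cc\big)+O(\ep^2).
\end{equation}
Here $\Theta$ is the zero-mean primitive in $Z$ of $Q\mathcal K_\alpha|\Psi|^2$. The spatial gradients of the errors are also $O(\ep^2)$.
\end{theorem}

We correct $Y_0$ by solving $S=0$ on a large finite set of space-time modes, and then compare the result with an exact solution. Obtaining exponentially small errors from an $\ep$-dependent Fourier truncation is a device known from averaging theory \cite{Matthies}. Here the truncation is applied to the time frequency as well.

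Let $M\ge1$ be a constant, to be fixed in Section~\ref{energy}. For the mode $\e^{i(j\theta+\ell Z+\Omega\tau)}$ put $n=(j,\ell,\Omega)$ and
\[
|n|=|j|+|\ell|+|\Omega|^{2/3},\qquad \|f\|=\sum_n\langle j\rangle\langle\ell\rangle\,\e^{\sigma|n|}|f_n| .
\]
This is an algebra norm. Let $\Pi$ be the projection on $|n|\le M/\ep$. On its range,
\begin{equation}\label{range}
|\xi|\le M,\qquad \ep^2|\Omega|\le M^{3/2}\ep^{1/2}.
\end{equation}

\subsection{Separation of slow modes}

Given $\gamma\in(0,1)$, we call a wave mode $(\pm,j,\xi)$ with $j\ne0$ and $|\xi|\le M$ \emph{slow} if $|D^\pm(j,\xi)|\le\gamma$, and \emph{fast} otherwise. The carrier $(+,1,0)$ is slow. Since $|D^\pm|\ge|j|\omega-|c|M-1$, slow modes have $|j|\le C$, and fast modes have $|D^\pm|\ge|j|/C$.

\begin{lemma}\label{sep}
There are $\gamma,\delta>0$, depending on $M$ and $m$, such that for small $\ep$ any two slow modes with $|\xi-\xi'|\le\delta$ have $|j|=|j'|$. If $m=0$, every slow mode has $|j|=1$.
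\end{lemma}

\begin{proof}
First let $a=0$ and $D^\pm(j,\xi)=0$ with $j\neq0$. Putting $d=m\xi/K^2$, we have
\[
j\omega+c\xi=\frac{j-d}{K},\qquad j^2+(jm+\xi)^2=K^2\left[(j+d)^2+\frac{\xi^2}{K^4}\right].
\]
Thus $d\ne j$, and squaring the relation $D^\pm=0$ gives
\[
(j^2-d^2)^2-j^2=-(j-d)^2\xi^2/K^4 .
\]
If $\xi=0$, then $|j|=1$. If $\xi\ne0$, the right-hand side is negative, so
\begin{equation}\label{intervals}
|j|(|j|-1)<d^2<|j|(|j|+1).
\end{equation}
These intervals are disjoint for different $|j|$. Hence $\xi$ determines $|j|$. For $m=0$ we have $d=0$, so Eq.~(\ref{intervals}) is impossible and $|j|=1$.

If the lemma failed, there would be counterexamples with $\gamma,\delta,\ep\to0$. Their $j$ and $\xi$ are bounded, and $a\to0$. A convergent subsequence would contradict what was just proved.
\end{proof}

In particular, a slow mode with $|\xi|\le\delta$ has $|j|=1$.

\subsection{Estimates of the nonlinear terms}

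Split $w=w_s+w_f$ into slow and fast modes, and put
\[
|Y|=\|w_s\|+\ep^{-1}\|w_f\|+\|v\| .
\]
For $\lambda\ge1$, let $\mathcal R$ be the operator that applies $\Pi$ and divides each mode by $\lambda+i(\Omega+\ep^{-2}D)$. This denominator always has modulus at least $\lambda$. By Eq.~(\ref{range}), on fast modes its modulus is at least $|j|/(C\ep^2)$. We use the letters $B$, $G$, $N$ also for the associated symmetric multilinear forms.

\begin{lemma}\label{est}
Let $Y_i=(w_i,v_i)$ contain only modes with $|\xi|\le M$. For small $\ep\le1/\lambda$,
\begin{align}
\|(\mathcal RB(Y_1,Y_2))_s\|&\le C\lambda^{-1}|Y_1||Y_2|,\label{e1}\\
\ep^{-1}\|(\mathcal RB(Y_1,Y_2))_f\|+\|G(Y_1,Y_2)\|&\le C\|w_1\|\|w_2\|+C\ep|Y_1||Y_2|,\label{e2}\\
\|\mathcal RN(Y_1,Y_2,Y_3)\|&\le C\lambda^{-1}|Y_1||Y_2||Y_3|,\label{e3}
\end{align}
where $C$ depends on $M$ but not on $\lambda$.
\end{lemma}

\begin{proof}
We first bound the interaction coefficients. For all wave modes involved, $|j|\le\Lambda\le C|j|$. The bracket of two waves contributes the factor
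\[
|j_1\ell_2-j_2\ell_1|\le M\ep^{-1}(|j_1|+|j_2|).
\]
In $\Lambda^{-1}[\phi,h]$ it is multiplied by at most $C|j_2|/|jj_1|$, where $j=j_1+j_2\ne0$, and in $[\phi,b]$ by at most $1/|j_1|$. Note that $|j_1|+|j_2|\le3|jj_1|$. Mean fields enter the brackets only through
\[
\bar\phi_Z=u,\qquad \bar h_Z=(\ep^2\partial_Z^2-a^2)u,\qquad \bar b_Z=\ep\partial_Z\beta,
\]
whose symbols are bounded. The coefficients are therefore bounded as follows:
\begin{center}
\begin{tabular}{lll}
form & wave inputs only & one mean input\\ \hline
$B$ & $C\ep^{-1}|j_1j_2|$ & $C|j_1|$\\
$G$ & $C|j_1j_2|$ & $0$\\
$N$ & $C\ep^{-1}|j_1j_2j_3|$ & $C|j_1j_2|$
\end{tabular}
\end{center}
Here $j_i$ are the harmonics of the wave inputs. Terms with two or more mean inputs vanish.

The factors $|j_i|$ are absorbed by the input weights $\langle j_i\rangle$, and the weight $\langle\ell\rangle\e^{\sigma|n|}$ is submultiplicative. The output weight $\langle j\rangle$ is bounded for slow and mean outputs. For fast outputs it is cancelled by $\mathcal R$, which also supplies the factor $\ep^2$. This proves Eq.~(\ref{e2}), and also Eqs.~(\ref{e1}) and (\ref{e3}) for terms with a mean input.

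It remains to cancel the factor $\ep^{-1}$ in the pure wave terms of Eqs.~(\ref{e1}) and (\ref{e3}). If an input is fast, we use $\|w_f\|\le\ep|Y|$. If two inputs have $|\xi_i|\ge\delta/4$, we use
\begin{equation}\label{gain}
\langle\ell\rangle\le3\max_i\langle\ell_i\rangle\le C\ep\prod_i\langle\ell_i\rangle .
\end{equation}

Consider Eq.~(\ref{e1}) with two slow inputs, and suppose that $|\xi_1|\le\delta$. Then $|j_1|=1$. Lemma~\ref{sep}, applied to the second input and the slow output, gives $|j_2\pm1|=|j_2|$, which is impossible. The same holds for $\xi_2$, so Eq.~(\ref{gain}) applies.

Consider Eq.~(\ref{e3}) with three slow inputs. Since $j_1+j_2+j_3=0$, some input has $|j_i|\ne1$. Therefore $m\ne0$ and $|\xi_i|>\delta$. Unless Eq.~(\ref{gain}) applies, the other two inputs have $|\xi|<\delta/4$, and the output has $|\xi|\ge\delta/2$. Then $|D|\ge|c|\delta/2$, and by Eq.~(\ref{range}) the operator $\mathcal R$ supplies $C\ep^2\le C\ep/\lambda$.
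\end{proof}

\subsection{An approximate solution with exponentially small residual}

In Eq.~(\ref{Y0}) we replace $\Psi$ by its truncation to $|\ell|\le\ep^{-1/2}$. Then $w_0$ has only slow modes, and $|Y_0|\le C$. The factor $2$ in Eq.~(\ref{adm}) absorbs all powers of $\ell$ and $\Omega$, as well as the truncation error. The calculation of Section~\ref{S4} therefore gives $\|F\|=O(\ep)$ for fixed $\lambda$, where
\[
F=(F_w,F_v)=\zeta_0\e^{-\lambda\tau}S(Y_0).
\]

We seek $Y=Y_0+\vartheta R$, with $\vartheta=\zeta_0\e^{\lambda\tau}$ and $R=(R_w,R_v)=\Pi R$. Put
\[
B_*=2B(Y_0,R)+\vartheta B(R,R),
\]
so that $B(Y)-B(Y_0)=\vartheta B_*$. Define $G_*$ and $N_*$ in the same way; they are also polynomials in $R$ and $\vartheta$. We solve
\begin{equation}\label{fix}
R_w=\mathcal R(B_*-F_w),\qquad R_v=\Pi G_*+\mathcal R(N_*-F_v)
\end{equation}
in the norm
\[
\|R\|_\lambda=\|(R_w)_s\|+\lambda^{-1/2}\left(\ep^{-1}\|(R_w)_f\|+\|R_v\|\right).
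\]
We have $|R|\le\lambda^{1/2}\|R\|_\lambda$ and $\|R_w\|\le\|R\|_\lambda$. By Lemma~\ref{est}, the part of the right-hand side of Eqs.~(\ref{fix}) that is linear in $R$ has operator norm at most $C\lambda^{-1/2}$. Fix $\lambda$, independently of $\ep$, so that this is at most $1/2$.

Multiplication by $\vartheta$ is bounded and preserves the classes of modes. The quadratic and cubic parts are thus multilinear maps bounded uniformly in $\ep$. Also $\|\mathcal RF\|_\lambda=O(\ep)$. For small $\ep$, the right-hand side is therefore a contraction on a ball of radius $O(\ep)$. It preserves real-valuedness and the zero average of $u$. We obtain a solution with
\begin{equation}\label{small}
|Y-Y_0|=O(\ep).
\end{equation}

For $|\tau|\le T$, where $\zeta_0=1$, Eqs.~(\ref{S}) and (\ref{fix}) give
\begin{align*}
S_w(Y)&=-\e^{\lambda\tau}(1-\Pi)(B_*-F_w),\\
S_v(Y)&=-\e^{\lambda\tau}(1-\Pi)\big((\mathcal D+\lambda)G_*+N_*-F_v\big).
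\end{align*}
The functions $B_*$, $G_*$, $N_*$ and $F$ contain only modes with $|j|,|\ell|\le C/\ep$, so their norms are bounded by a power of $1/\ep$. On the range of $1-\Pi$ we have $|n|>M/\ep$. One half of the exponential weight absorbs any fixed number of derivatives, and the other half gives the factor $\e^{-\sigma M/(2\ep)}$. By Eqs.~(\ref{ident}),
\begin{equation}\label{res}
E_1,\ E_2=O\big(\e^{-\sigma M/(3\ep)}\big)\qquad(|\tau|\le T),
\end{equation}
together with any fixed number of spatial derivatives.

\subsection{Passage to an exact solution}\label{energy}

Let $(\psi_a,q_a,\chi_a)$ be the physical fields corresponding to $Y$. They live on the torus with periods $(2\pi,0)$ and $(-mL/\ep,L/\ep)$. Its shortest period stays bounded below, so its Sobolev constants are uniform in $\ep$. For small $\ep$,
\begin{equation}\label{size}
\|\nabla\psi_a\|_{W^{4,\infty}}+\|\chi_a\|_{W^{4,\infty}}\le C_0\ep .
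\end{equation}
The constant $C_0$ does not depend on $M$, because $Y_0$ does not, and the correction (\ref{small}) tends to zero with $\ep$.

Take the exact solution with the same data at $t=0$. As for the Euler equations \cite{MB}, the energy method gives a smooth local solution, which continues while $\nabla\psi$ and $\chi$ stay bounded in $H^3$. Its difference $(\psi_d,q_d,\chi_d)$ from the approximate solution satisfies
\begin{align*}
\partial_tq_d+\{\psi_a+\psi_d,q_d\}+\{\psi_d,q_a\}+\partial_x\chi_d&=-\ep^3E_1,\\
\partial_t\chi_d+\{\psi_a+\psi_d,\chi_d\}+\{\psi_d,\chi_a\}-\partial_x\psi_d&=-\ep^3E_2 .
\end{align*}
Consider the energy
\[
\mathcal E=\int\Big(|\Lambda\psi_d|^2+\chi_d^2+\sum_{|\mu|\le2}\big(|\partial^\mu q_d|^2+|\partial^\mu\Lambda\chi_d|^2\big)\Big)\,dx\,dz .
\]
Since $\int|\Lambda f|^2=\int(|\nabla f|^2+a^2f^2)$, it controls $\nabla\psi_d$ and $\chi_d$ in $H^3$ uniformly in $a$.

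In $d\mathcal E/dt$ the contributions of $\partial_x\chi_d$ and $\partial_x\psi_d$ cancel at each order. At the lowest order the remaining brackets give
\[
\int\psi_d\{\psi_a,\Delta\psi_d\}=\int\{\nabla\psi_a,\psi_d\}\cdot\nabla\psi_d
\qquad\text{and}\qquad \int\chi_d\{\psi_d,\chi_a\},
\]
and both are $O(\ep\mathcal E)$ by Eq.~(\ref{size}). At higher orders the top transport terms integrate to zero. The other terms containing $\psi_a$, $q_a$ or $\chi_a$ are again $O(\ep\mathcal E)$. The terms cubic in the difference are $O(\mathcal E^{3/2})$, by the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. Finally, $\psi_d$ has zero mean, so $\|\psi_d\|_{L^2}\le C\ep^{-1}\mathcal E^{1/2}$. Using Eq.~(\ref{res}), we find for small $\ep$
\[
\left|\frac{d\mathcal E}{dt}\right|\le C_1(\ep+\mathcal E^{1/2})\,\mathcal E+\e^{-\sigma M/(4\ep)}\mathcal E^{1/2},
\]
with $C_1$ independent of $M$. As long as $\mathcal E^{1/2}\le\ep$ and $|t|\le T/\ep^2$, Gronwall's inequality gives
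\[
\mathcal E^{1/2}\le T\ep^{-2}\exp\left(\frac{C_1T-\sigma M/4}{\ep}\right).
\]

We now fix $M\ge4(C_1T+2)/\sigma$. The constants are thus chosen in the order $\sigma$, $C_1$, $M$, $(\gamma,\delta)$, $\lambda$, and finally $\ep$. Then $\mathcal E^{1/2}\le\e^{-1/\ep}<\ep$, so the solution and this bound extend to the whole interval. Together with Eqs.~(\ref{Y0}) and (\ref{small}), this proves Theorem~\ref{th2}.\qed

\subsection{Smooth envelopes}\label{smooth}

Let $\|f\|_W$ be the sum of the moduli of the Fourier coefficients of $f(Z,\tau)$. Let $\mathcal F(\Psi)$ be the left-hand side of Eq.~(\ref{NLS}).

\begin{lemma}\label{dense}
Let $\Psi_n$ be smooth, with periods $L_n$ in $Z$ and $2T+8$ in $\tau$. Suppose that $\|\Psi_n\|_W$ is bounded and $\|\zeta_1\mathcal F(\Psi_n)\|_W\to0$. Then for large $n$ there are admissible $\Psi_n'$ with $\|\Psi_n'-\Psi_n\|_W\to0$. The same holds with $\mathcal K_\alpha$ replaced by the identity.
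\end{lemma}

\begin{proof}
By truncating Fourier series we may assume that each $\Psi_n$ is a trigonometric polynomial. Put $\Psi_n'=\Psi_n+\vartheta R$, now with $\vartheta=\zeta_1\e^{\lambda\tau}$, and write the increment of the cubic term as $\vartheta\mathcal N_*$. It suffices to solve
\[
\big(i(\partial_\tau+\lambda)+P\partial_Z^2\big)R=-\mathcal N_*-\zeta_1\e^{-\lambda\tau}\mathcal F(\Psi_n)
\]
in the algebra normed by the sum (\ref{adm}), with some $\sigma=\sigma_n>0$. The operator on the left has an inverse of norm at most $1/\lambda$, and $\mathcal K_\alpha$ has norm at most one.

Fix $\lambda=6|Q|(1+\sup_n\|\Psi_n\|_W)^2$. By dominated convergence, choose $\sigma_n$ so small that the weighted norms of $\Psi_n$, $\vartheta$ and the forcing exceed their $W$-norms by at most $1/n$. The linear part of the resulting fixed-point map has norm at most $1/2$, the higher-order parts are uniformly bounded, and the forcing tends to zero. The contraction principle gives a solution $R$ whose norm tends to zero.
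\end{proof}

Taking $\Psi_n=\zeta_2\Psi$, and letting $n\to\infty$ slowly as $\ep\to0$, we obtain the following.

\begin{corollary}
Theorem~\ref{th2} holds for every smooth $Z$-periodic solution of Eq.~(\ref{NLS}) on $|\tau|\le T+3$, with the errors in Eqs.~(\ref{main}) replaced by $o(\ep)$.
\end{corollary}

\section{Breathers and rogue waves}\label{S6}

Since $Q<0$, Eq.~(\ref{NLS}) is focusing when $P<0$, that is, when
\begin{equation}\label{foc}
2k_z^2<k_x^2 .
\end{equation}
This agrees with the formal Boussinesq criterion \cite{Suth01,Suth06}, and is the reverse of the condition found in \cite{LC23} for vertical modulations.

A perturbation of the uniform wave $\Psi=A>0$ with wave number $\ell\ne0$ has a frequency $\Omega$ given by
\[
\Omega^2=P^2\ell^4\left(1-\frac{2QA^2}{P(\ell^2+\alpha^2)}\right).
\]
The unstable band is $\ell^2<2QA^2/P-\alpha^2$. A finite scale height thus produces an amplitude threshold that no choice of $\ell$ removes. In terms of the vertical displacement amplitude $\eta_0=2\ep KA/k_x$, the band is nonempty precisely when Eq.~(\ref{foc}) holds and, to leading order,
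\begin{equation}\label{thr}
\eta_0>\frac{(k_x^2-2k_z^2)^{1/2}}{2\sqrt2\,H\,(k_x^2+k_z^2)^{3/2}} .
\end{equation}

From now on let $\alpha=0$. This includes the Boussinesq equations and, for example, the Stenflo equations with $a=\ep^2$. Suppose that $\Phi$ is a periodic solution of the cubic equation
\begin{equation}\label{cubic}
i\Phi_\tau+P\Phi_{ZZ}+Q|\Phi|^2\Phi=0,
\end{equation}
and let $I$ be its conserved mean intensity, the average of $|\Phi|^2$ over $Z$. Then $\Psi=\Phi\,\e^{-iQI\tau}$ solves Eq.~(\ref{NLS}).

Under condition (\ref{foc}), one such solution is the Akhmediev breather \cite{AA}. With $s=QA^2\tau$, $0<\nu<\sqrt2$ and $g_\nu=\nu\sqrt{2-\nu^2}$, it reads
\[
\Phi_A=A\e^{is}\left[1-\frac{\nu^2\cosh g_\nu s+ig_\nu\sinh g_\nu s}{\cosh g_\nu s-\sqrt{1-\nu^2/2}\,\cos\big(\nu A\sqrt{Q/P}\,Z\big)}\right].
\]
It is analytic and has $I=A^2$. Theorem~\ref{th2} applies directly. Exact solutions follow the growth, peak and decay of the breather, with relative error $O(\ep)$ for all $Z$.

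Spatially localized structures are covered by the next result.

\begin{corollary}\label{rogue}
Let $\Phi=\e^{iQA^2\tau}(A+g)$, $A\ge0$, solve Eq.~(\ref{cubic}) on the line. Suppose that $g$ and all its derivatives are square integrable on each strip of bounded $\tau$. Then, for any $T,L_0,\eta>0$ and all sufficiently small $\ep$, Eqs.~(\ref{St}) have a smooth solution for $|t|\le T/\ep^2$ with
\begin{equation}\label{loc}
\left|\chi+\ep K\big(\Phi\,\e^{i(\theta-QA^2\tau)}+\cc\big)\right|\le\eta\,\ep\qquad(|Z|\le L_0,\ |\tau|\le T).
\end{equation}
\end{corollary}

\begin{proof}
Let $f$ be a smooth cutoff, equal to one on $[-1,1]$ and supported in $(-2,2)$. Extend
\[
\Phi_n=\zeta_2\,\e^{iQA^2\tau}\big(A+f(Z/n)\,g\big)
\]
with period $4n$ in $Z$. By the Cauchy--Schwarz inequality, the $W$-norm is bounded by a constant times the $H^2$ norm over one period cell, uniformly in $n$. Applying this to the localized part shows that $\|\Phi_n\|_W$ is bounded.

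On the support of $\zeta_1$, the residual of $\Phi_n$ in Eq.~(\ref{cubic}) is supported in $|Z|\ge n$ within the cell. Each of its terms contains $g$, its conjugate or a derivative of $g$, so it tends to zero in $H^2$. Lemma~\ref{dense} gives periodic solutions $\Phi_n'$ of Eq.~(\ref{cubic}) that satisfy Eq.~(\ref{adm}), with $\|\Phi_n'-\Phi_n\|_W\to0$. Their mean intensities $I_n$ tend to $A^2$. Fix a large $n$ and apply Theorem~\ref{th2} to $\zeta_1\e^{-iQI_n\tau}\Phi_n'$.
\end{proof}

The hypothesis holds for the Peregrine soliton \cite{Peregrine}
\[
\Phi_P=A\e^{is}\left[1-\frac{4(1+2is)}{1+4s^2+2QA^2Z^2/P}\right].
\]
Because $T$ is arbitrary, Eq.~(\ref{loc}) covers the whole event. In the given window, the amplitude starts as close to the uniform background as we wish, rises arbitrarily close to three times that value, and returns. The hypothesis also holds for the bright soliton, for the Kuznetsov--Ma breather \cite{Kuznetsov,Ma} over any prescribed number of periods, and for the second-order rational rogue wave, whose amplification factor is five \cite{AAS}.

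\section{Periodic nonlinear waves and dark solitons}\label{S7}

For $2k_z^2>k_x^2$, Eq.~(\ref{cubic}) is defocusing. It has the cnoidal solutions \cite{AA}
\[
\Phi=A\e^{iQA^2\tau}\frac{\sqrt2\,\kappa}{\sqrt{1+\kappa^2}}\;
\mathrm{sn}\left(A\sqrt{\frac{-Q}{P(1+\kappa^2)}}\,Z,\ \kappa\right)
\]
with modulus $0<\kappa<1$. They are analytic and periodic. By Theorem~\ref{th2}, exact solutions of Eqs.~(\ref{St}) follow $\Phi\,\e^{-iQI\tau}$ with relative error $O(\ep)$ on any prescribed interval of $\tau$.

As $\kappa\to1$, the mean intensity tends to $A^2$, and the cnoidal wave converges locally uniformly to the black soliton
\[
\Phi=A\e^{iQA^2\tau}\tanh\left(A\sqrt{\frac{-Q}{2P}}\,Z\right).
\]
Choosing $\kappa$ close to one, and then $\ep$ small, proves Eq.~(\ref{loc}) for the black soliton as well.

\section{Conclusion}\label{S8}

The self-action of an IGW packet in the Stenflo model depends on its length relative to the scale height. At a fixed value of $k_xH$, the envelope obeys a linear equation on an interval of the NLS time scale. For vertical modulations whose length is at most of order $H$, it obeys the nonlocal equation (\ref{NLS}), which has the modulational threshold (\ref{thr}). We have proved that the smooth periodic solutions of this equation are realized by the full equations on arbitrary slow time intervals. For thin packets this gives rogue waves, breathers and black solitons in both the Stenflo and the Boussinesq equations.

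Theorem~\ref{th2} is an existence result for specially prepared initial data. It does not assert stability, and in view of the triadic instability one should not expect these solutions to survive generic perturbations. We have not estimated how small $\ep$ must be. We have also taken the inviscid, constant-coefficient equations (\ref{St}) as given. The regime (\ref{regime}) requires $k_xH\gg1$, so for thermospheric waves with $k_xH$ of order one the relevant statement is Theorem~\ref{th1}. The justification of nonlinear envelope equations for nearly flat two-dimensional packets is left open.

\end{document}
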